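\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducible automorphism groups]{Simple Lie algebras with an irreducible automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional simple Lie algebra over an algebraically
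closed field of any positive characteristic is classical if and only if its
automorphism group is infinite and acts irreducibly on it.
The result is of interest in characteristics two and three, where no
classification of the simple Lie algebras is available.
The proof consists in exponentiating the inner derivation defined by a highest
weight vector.
In characteristic two this requires a {\em divided square} of the derivation,
which we construct from the action of an infinitesimal subgroup.
As a consequence, in every positive characteristic the classical simple Lie
algebras are the only nonabelian Lie algebras on which a connected algebraic
group acts irreducibly by automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

A complex simple Lie algebra can be recovered from its automorphism group.
Every inner derivation has an exponential, and so the algebra coincides with
the tangent algebra of that group.
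In particular, a subspace which is invariant under all automorphisms is an
ideal, and the automorphism group acts irreducibly.

Over an algebraically closed field of characteristic $p>0$ the connection is
much looser, because an inner derivation need not be tangent to any family of
automorphisms.
Irreducibility survives for the {\em classical} simple Lie algebras, by which we
mean the simple algebras of the form $\Lie(G)/Z$, where $G$ is a simply connected
simple algebraic group and $Z$ is the centre of $\Lie(G)$.
For $p>3$ it fails for all the others.
According to the classification theorem, for which we refer
to~\cite{PS}, those are of Cartan or Melikian type, and each has a proper
subalgebra which is preserved by all automorphisms.

Whether irreducibility still singles out the classical algebras when $p$ is two
or three is a more delicate question.
The study of a simple modular Lie algebra through the action of its automorphism
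group goes back to Weisfeiler and Kac~\cite{WK}.
They obtained classification theorems of this kind for $p>5$, and also
constructed families of algebras which violate those theorems for $p=2,3$.
Even the classical algebras have unexpected automorphisms in these
characteristics~\cite{Ste61,FG}.
For example, $\mathfrak{psl}_3$ admits a group of type $G_2$ when $p=3$, and
$\mathfrak{psl}_4$ admits one of type $C_3$ when $p=2$.
Thus, an irreducible group of automorphisms may well give rise to outer
derivations, and there is no evident reason why it should give rise to any inner
ones.
The automorphism group schemes of the classical algebras are now known to be
smooth in all characteristics~\cite{KY}, but little is known about the automorphisms
of an arbitrary simple Lie algebra for $p=2,3$.
Even their being infinite in number is the content of a conjecture of Premet and
Strade~\cite{PS}.

The goal of this paper is to prove, in every positive characteristic, that
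{\em a simple Lie algebra is classical if and only if its automorphism group is
infinite and acts irreducibly.}
In particular, a simple Lie algebra is classical if and only if the identity
component of its automorphism group acts irreducibly.
To our knowledge both statements are new for $p=2,3$.
They are given, with a more general version, in Section~\ref{sec:main}.
We do not prove the conjecture of Premet and Strade, which would make the word
`infinite' superfluous.

The plan of the proof is easy to describe.
We take a highest weight vector $v$ for a semisimple group of automorphisms of
the algebra $L$, set $D=\ad v$, and look for automorphisms of the form
$1+tD+t^2Q$.
The linear map $Q$ must then satisfy
\begin{equation}\label{eq:square}
Q[a,b]=[Qa,b]+[Da,Db]+[a,Qb]
\end{equation}
for all $a,b\in L$, and we call such a map a {\em divided square} of $D$.
In Section~\ref{sec:gradings} we introduce a grading of $L$, and use it to show
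that Equation~\eqref{eq:square} is essentially the only condition.
For $p$ odd one can take $Q=D^2/2$, and we dispose of this case in
Section~\ref{sec:odd}.

For $p=2$ the map $(a,b)\mapsto[Da,Db]$ is a $2$-cocycle, the obstruction to
integrating $D$ which was considered by Gerstenhaber~\cite{Ger}, and we have to
show that it is a coboundary.
When $Q$ has rank one, Equation~\eqref{eq:square} is one of the identities of
Premet which are taken as part of the definition of an {\em extremal element} in
characteristic two~\cite{CI}.
Here it has to be proved, and this is done in two steps.
In Section~\ref{sec:abelian} we find an abelian subalgebra of $L$ which contains
$v$ and generates $L$ under a certain nilpotent algebra of derivations.
In Section~\ref{sec:square} we choose $Q$ so that the difference between the two
sides of Equation~\eqref{eq:square} is invariant under those derivations.
It is then enough to verify the equation for $a$ in the abelian subalgebra, where
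all its terms vanish.

\section{Gradings arising from a group of automorphisms}\label{sec:gradings}

Throughout the paper $\F$ is an algebraically closed field of characteristic
$p>0$, and Lie algebras are finite-dimensional over $\F$.
Algebraic groups are reduced, and so $\Lie(\Aut L)$ may be smaller than the
algebra of all derivations of $L$.
It does contain the derivative at $t=0$ of any polynomial family of automorphisms
$\varphi_t$ with $\varphi_0=1$.
We write $V(\lambda)$ for the irreducible module of highest weight $\lambda$ for a
semisimple group.

We will use the {\em special isogenies} which exist for $p=2$ in types $B_m$,
$C_m$, $F_4$, and for $p=3$ in type $G_2$, see~\cite[\S 11]{Ste63}.
In those cases the short root subgroups generate a semisimple subgroup whose
roots are the short roots.
We begin with a standard way of recognizing the classical algebras.

\begin{lemma}\label{lemma:recognition}
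A simple Lie algebra $L$ such that $\ad L\subseteq\Lie(\Aut L)$ is classical.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of $\Aut L$.
Every $G$-submodule of $L$ is an ideal, and so $G$ acts irreducibly.
Because no scalar other than $1$ is an automorphism, $G$ is semisimple.
Identify $L$ with the $G$-stable ideal $\ad L$ of $\Lie(G)$, and let $\Psi$ be the
set of roots $\alpha$ whose root vector $e_\alpha$ belongs to $L$.
This set is nonempty and stable under the Weyl group.
Those $e_\alpha\in L$ which belong to a given simple factor of $G$ generate an ideal
of $L$.
Hence $\Psi$ lies in one component of the root system, and $L$ is generated by
the $e_\alpha$ with $\alpha\in\Psi$.

We have $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$ for adjacent simple roots, and so
$\Psi$ contains the short roots of that component.
If it omits the long roots, then $[e_\alpha,e_\beta]=0$ whenever $\alpha,\beta$ are
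short and $\alpha+\beta$ is long, and so we are in one of the special cases listed
above.
In either event the root subgroups indexed by $\Psi$ generate a semisimple group
with root system $\Psi$.
If $\tilde G$ is its simply connected cover, then $\Lie(\tilde G)$ is generated by
its root vectors, and hence maps onto $L$.
It follows that $\tilde G$ is simple.
The kernel is an ideal contained in the zero weight space, and hence is central.
It is the whole centre because $L$ is simple.
\end{proof}

In this section and the next three we work under the following assumption.

\begin{hyp}\label{hyp}
$L$ is a simple Lie algebra, and $H_0\neq1$ is a closed connected semisimple
subgroup of $\Aut L$.
As an $H_0$-module, $L$ is a direct sum of irreducible modules, any two of which
are conjugate under an automorphism of the algebraic group $H_0$.
\end{hyp}

The hypothesis is inherited by the product of all the simple factors of $H_0$
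with a given root system.
We may therefore assume that all the factors have the same type, which we call the
type of $H_0$.
We regard $C_2$ as $B_2$.
Let $H$ be the simply connected cover of $H_0$, and $\h=\Lie(H)$.
Fix a maximal torus $T$ of $H$, a system of positive roots, and Chevalley elements
$e_\gamma,f_\gamma,h_\gamma\in\h$ for each positive root $\gamma$.
Because $\Lie(H_0)\subseteq\End(L)$, every root vector acts nontrivially on $L$.

Let $\Lambda$ be the set of highest weights of the irreducible summands of $L$.
Its elements are nonzero, and conjugate under {\em diagram automorphisms,} that is,
automorphisms of the root system which preserve the positive roots.
The highest weights of the dual module $L^*$ are conjugate to them as well.

\begin{lemma}\label{lemma:weights}
Let $\lambda\in\Lambda$.
Then zero is a weight of $V(\lambda)$, and so all weights of $L$ lie in the root
lattice.
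If only one simple factor of $H$ acts nontrivially on $V(\lambda)$, then $H$ is simple.
\end{lemma}

\begin{proof}
If zero were not a weight of $L$, then all weight vectors would be
$\ad$-nilpotent, and $L$ would be nilpotent by the Engel--Jacobson theorem.
Hence zero is a weight of one summand, and so of all.

In the situation of the second assertion we have $L=\bigoplus_jL^{(j)}$, where
$L^{(j)}$ is the subalgebra fixed by all factors of $H$ but the $j$th.
For $i\neq j$ the module $L^{(i)}\otimes L^{(j)}$ is a sum of irreducible modules on
which two factors act nontrivially, whence $[L^{(i)},L^{(j)}]=0$.
Thus each $L^{(j)}$ is a nonzero ideal, and there is only one of them.
\end{proof}

Let $\Sigma$ be the set of short roots if $p=2$ and $H$ has type $B_m$, $C_m$ or $F_4$,
and the set of all roots otherwise.
Define the {\em degree} of an element of the root lattice as the sum of its
coefficients on those simple roots which belong to $\Sigma$.
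The degree is invariant under diagram automorphisms, and so all the highest weights
of $L$ and $L^*$ have the same degree $n$.
We obtain a grading
\[
L=L_{-n}\oplus\cdots\oplus L_n
\]
of the Lie algebra $L$, and corresponding gradings of $L^*$ and $\End(L)=L\otimes L^*$.

\begin{lemma}\label{lemma:n}
Let $\lambda\in\Lambda$.
Then $\lambda(h_\alpha)\neq0$ in $\F$ for some simple root $\alpha\in\Sigma$, and hence
$L_{n-1}\neq0$.
If $p$ is odd, then $n\ge2$ unless $H=SL_2$ and $\lambda$ is its positive root.
If $p=2$, then $H$ does not have type $A_1$ or $B_m$, and $n\ge3$ unless $H=SL_3$ and
$\lambda$ is its highest root, in which case $n=2$.
\end{lemma}

\begin{proof}
If the first assertion failed for $\lambda$, then it would fail for all elements of
$\Lambda$.
The action of $H$ on $L$ would then factor through the Frobenius morphism, or through
the special isogeny when $\Sigma$ is not the whole root system.
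This is impossible, because the differential of that morphism kills the root vectors
indexed by $\Sigma$.

Let $p=2$.
In types $A_1$ and $B_m$ every element of the root lattice has even pairing with the
coroots of the roots in $\Sigma$, and so these types are excluded.

The remaining assertions follow from Lemma~\ref{lemma:weights} and the fact that each
nonzero component of $\lambda$ dominates the highest short root of the corresponding
factor.
For $p$ odd that root has degree one only in type $A_1$.
For $p=2$ it has degree $2$ in type $A_2$, degree $2m-3\ge3$ in type $C_m$, and degree
at least $3$ in the other types which we have not excluded.
\end{proof}

The grading reduces our task to finding a divided square.

\begin{lemma}\label{lemma:exp}
Suppose that $n\ge2$.
\begin{enumerate}
\item Every derivation of $L$ of degree $2n$ is zero.
\item If a derivation $D$ of degree $n$ has a divided square $Q$ of degree $2n$, then
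$\varphi_t=1+tD+t^2Q$ is an automorphism of $L$ for all $t\in\F$.
In particular, $D\in\Lie(\Aut L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the sum of the components $L_j$ such that $n$ does not divide $j$.
The subalgebra generated by $J$ is normalized by the remaining components, and so is
an ideal.
It contains $L_{n-1}\neq0$, and hence $J$ generates $L$.
A map of degree $2n$ vanishes on $J$, and this proves the first assertion.

Because $[Qa,Qb]\in[L_n,L_n]=0$, Equation~\eqref{eq:square} yields
\[
[\varphi_ta,\varphi_tb]-\varphi_t[a,b]=t^3c(a,b),
\quad\text{where}\quad
c(a,b)=[Da,Qb]+[Qa,Db].
\]
The map $\varphi_t$ is unipotent.
Taking the coefficient of $t^3$ in the Jacobi identity for the bracket
$\varphi_t^{-1}[\varphi_ta,\varphi_tb]$ we find that the sum of
$[x,c(a,b)]+c(x,[a,b])$ over the cyclic permutations of $x,a,b$ is zero.
Now $c$ has degree $3n$, and so $c(L_i,L_j)=0$ unless $i=j=-n$.
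For $a,b\in L_{-n}$ and $x\in J$ that sum therefore reduces to $[x,c(a,b)]$.
Hence $c(a,b)$ is central, and so $c=0$.
\end{proof}

\section{The simpler case of odd characteristic}\label{sec:odd}

We treat odd characteristic first, because it shows the shape of the whole argument
and needs no further preparation.

\begin{prop}\label{prop:odd}
If Hypothesis~\ref{hyp} holds and $p$ is odd, then $L$ is classical.
\end{prop}

\begin{proof}
Suppose that $n\ge2$.
If $v\in L$ is a highest weight vector, then $D=\ad v$ has degree $n$, and $D^2/2$ is a
divided square of $D$ of degree $2n$.
According to Lemma~\ref{lemma:exp}, the $H$-submodule
$\{x\in L:\ad x\in\Lie(\Aut L)\}$ contains all the highest weight vectors.
Hence it equals $L$, and Lemma~\ref{lemma:recognition} applies.

If $n=1$, then $H=SL_2$ and $L=\sltwo\otimes B$ for some trivial module $B$.
For $p$ odd the Lie bracket is, up to a scalar, the only equivariant bilinear map
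$\sltwo\times\sltwo\to\sltwo$.
Therefore $[x\otimes a,y\otimes b]=[x,y]\otimes ab$ for some commutative product on $B$.
The Jacobi identity for $e\otimes a$, $f\otimes b$, $e\otimes c$, where $e,f$ are the root
vectors, reads $(ab)c=a(bc)$.
Thus $B$ is a simple commutative associative algebra, whence $B\cong\F$ and
$L\cong\sltwo$.
\end{proof}

\section{An abelian subalgebra in characteristic two}\label{sec:abelian}

In this section and the next we assume that $p=2$.
Let $\n^+$ and $\n^-$ be the subalgebras of $\h$ spanned by the $e_\gamma$ and by the
$f_\gamma$, respectively, for the positive roots $\gamma\in\Sigma$, and let $\n$ be the
subalgebra which they generate.

Let $\Pi$ be the set of roots of degree one.
In types $A$, $D$, $E$ and $G_2$ these are the simple roots.
In types $C_m$ and $F_4$ they are the simple roots of the system $\Sigma$, whose
components have type $D_m$ and $D_4$, respectively.
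In all cases $\Pi$ is a basis of the root lattice.
Calling two distinct elements of $\Pi$ {\em adjacent} if they are not orthogonal, we
make $\Pi$ into a forest with no isolated vertices.
For distinct $\gamma,\delta\in\Pi$ the Chevalley relations modulo two give
\[
[e_\gamma,f_\gamma]=h_\gamma,\qquad[e_\gamma,f_\delta]=0,\qquad\gamma(h_\gamma)=0,
\]
and $\delta(h_\gamma)=1$ exactly when $\gamma$ and $\delta$ are adjacent.
In the restricted enveloping algebra $u(\h)$ we have
\begin{align}
f_\gamma^2&=0,\label{eq:f1}\\
f_\gamma f_\delta&=f_\delta f_\gamma&&\text{if $\gamma,\delta$ are not adjacent,}\label{eq:f2}\\
(f_\gamma f_\delta)^2&=(f_\delta f_\gamma)^2&&\text{if $\gamma,\delta$ are adjacent.}\label{eq:f3}
\end{align}
The last equation says that the root vector $[f_\gamma,f_\delta]$ has square zero.
Except in type $G_2$, the elements $e_\gamma$ with $\gamma\in\Pi$ generate $\n^+$, and the
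corresponding $f_\gamma$ generate $\n^-$.
For a weight $\xi$ we set
\[
O(\xi)=\{\gamma\in\Pi:\xi(h_\gamma)=1\}.
\]

Now we describe $L$ and $L^*$ as $\n$-modules.
Write a highest weight as $\lambda=\lambda_0+\mu$, where $\lambda_0$ is the sum of the
fundamental weights attached to the simple roots in $O(\lambda)$.
We use the theorems of Curtis and Steinberg~\cite[II.3.15--17]{Jan}, and their
analogues for the special isogeny~\cite[\S 11]{Ste63},~\cite{DS}, in the following form:
\[
V(\lambda)\cong V(\lambda_0)\otimes V(\mu),
\]
where $V(\lambda_0)$ is irreducible under $\n$, and $V(\mu)$ is pulled back along the
Frobenius morphism or the special isogeny, as the case may be.
In particular, $\n$ acts trivially on $V(\mu)$, and the degrees of all the weights of
$V(\mu)$ have the same parity.

Choosing a basis of weight vectors $y$ in each $V(\mu)$ we decompose $L$ and $L^*$ into
direct sums of $T$-stable irreducible $\n$-modules $M=V(\lambda_0)\otimes y$.
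We fix such decompositions and call their terms the {\em $\n$-summands.}
They all have the same dimension.
The vectors of $M$ which are killed by $\n^+$ are the multiples of its vector $x$ of
highest weight, which we call the {\em top vector} of $M$, and $M=u(\n^-)x$.
If $\xi$ is the weight of $x$, then $O(\xi)=O(\lambda)$.
Hence the sets $O(\xi)$ attached to the various top vectors are nonempty, by
Lemma~\ref{lemma:n}, and are conjugate under automorphisms of the graph $\Pi$.

Every top vector has degree congruent to $n$ modulo two.
Consequently, the top vectors $x$ of degree $n$ form a basis of $L_n$, and the nonzero
vectors $f_\gamma x$ with $\gamma\in\Pi$ form a basis of $L_{n-1}$.
The same holds for $L^*$.

\begin{lemma}\label{lemma:top}
Let $x$ be a top vector of weight $\xi$, and let $\gamma,\delta\in\Pi$ be distinct.
\begin{enumerate}
\item We have $f_\gamma x\neq0$ if and only if $\gamma\in O(\xi)$.
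\item If $\gamma\in O(\xi)$, and $\delta$ belongs to $O(\xi)$ or is adjacent to $\gamma$, then
$f_\delta f_\gamma x\neq0$.
\item If $\gamma,\delta\in O(\xi)$ are adjacent, then $(f_\gamma f_\delta)^2x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_\gamma f_\gamma x=\xi(h_\gamma)x$, and the other root vectors in $\n^+$ kill
$f_\gamma x$.
This gives the first assertion.
In the second we have $e_\gamma f_\delta f_\gamma x=f_\delta x\neq0$ if $\delta\in O(\xi)$, and
$e_\delta f_\delta f_\gamma x=f_\gamma x\neq0$ otherwise.
In the third we have $e_\gamma(f_\gamma f_\delta)^2x=f_\delta f_\gamma f_\delta x$, which $e_\delta$
sends to $f_\delta f_\gamma x\neq0$.
\end{proof}

Let $S\subseteq L$ and $S'\subseteq L^*$ be the subspaces killed by $\n^+$, which are spanned
by the top vectors.
When the factors $V(\mu)$ are large, $S$ has elements of very negative degree, and so the
following fact cannot be read off the grading.

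\begin{prop}\label{prop:abelian}
We have $[S,S]=0$, and $g([S,L])=0$ for all $g\in S'$.
\end{prop}

\begin{proof}
We have to show that a top vector $s\in L$ kills every top vector $x$ of the $L$-module
$V$, for $V=L$ and for $V=L^*$.
Suppose that $s\cdot x\neq0$.
Let $M=V(\lambda_0)\otimes y$ be the $\n$-summand of $V$ which contains $x$, and let
$M'=V(\lambda'_0)\otimes y'$ be one on which $s\cdot x$ has nonzero projection.
The action of $s$ followed by that projection is a map $\psi:M\to M'$.
It commutes with $\n^+$, and it adds the weight $\xi$ of $s$ to all weights.
A nonzero kernel would contain a vector killed by $\n^+$, and hence $x$.
Thus $\psi$ is injective, and is bijective because $\dim M=\dim M'$.

Now compare the averages of the weights of $M$ and $M'$, counted with multiplicities.
The weights of an $H$-module add up to zero, and so those averages are the weights of $y$
and $y'$.
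Hence $\xi$ is the difference of these two weights.
Because $\n$ kills $y$ and $y'$ it follows that $O(\xi)$ is empty, a contradiction.
\end{proof}

\section{A divided square of $\ad v$}\label{sec:square}

Let $v\in L$ be a highest weight vector for $H$, of weight $\lambda\in\Lambda$, and set
$D=\ad v$.
Because $p=2$ the map $D^2$ is a derivation, and so is zero according to
Lemma~\ref{lemma:exp}.
The elements $x$ such that $(\ad x)^2\in\ad L$ form an $H$-submodule of $L$, which thus
contains all the highest weight vectors.
Therefore
\begin{equation}\label{eq:restricted}
(\ad x)^2\in\ad L\quad\text{for all $x\in L$.}
\end{equation}

We let $\h$ act in the natural way on $\End(L)$ and on the bilinear maps $L\times L\to L$.
For $P\in\End(L)$ we set $dP(a,b)=P[a,b]+[Pa,b]+[a,Pb]$.
The operator $d$ commutes with $\h$ and vanishes on $\ad L$.
We are looking for a map $Q$ such that
\[
\Phi_Q(a,b)=[Da,Db]+dQ(a,b)
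\]
is identically zero.
For $z\in\h$ set $D_z=\ad v\,\ad(zv)$.
The Leibniz rule gives $dD_z(a,b)=[[zv,a],[v,b]]+[[v,a],[zv,b]]$, and hence
\begin{equation}\label{eq:derivative}
z\cdot\Phi_Q=d(D_z+z\cdot Q).
\end{equation}
This suggests determining $Q$ from the conditions $z\cdot Q=D_z$.

For $\gamma\in\Pi$ we abbreviate $D_{f_\gamma}$ to $D_\gamma$.
These maps inherit the relations among the $f_\gamma$, in the sense that
\begin{equation}\label{eq:relations}
\sum_{\gamma\in\Pi}u_\gamma f_\gamma=0\ \text{ in $u(\h)$}
\qquad\text{implies}\qquad
\sum_{\gamma\in\Pi}u_\gamma\cdot D_\gamma\in\ad L.
\end{equation}
To see this, let $\tau$ be the flip of $L\otimes L$, and set
$w=\sum_\gamma u_\gamma\cdot(v\otimes f_\gamma v)$.
Then $(1+\tau)w=\sum_\gamma u_\gamma f_\gamma\cdot(v\otimes v)=0$, and so $w$ is a linear
combination of tensors $x\otimes x$.
According to Equation~\eqref{eq:restricted}, the equivariant map
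$x\otimes y\mapsto\ad x\,\ad y$ sends $w$ into $\ad L$, as claimed.

\begin{lemma}\label{lemma:Q}
Suppose that $n\ge3$.
If $H$ has type $G_2$ suppose, in addition, that $\lambda$ is orthogonal to the short simple
roots.
Then there is $Q\in\End(L)$ of weight $2\lambda$ such that $D_\gamma=f_\gamma\cdot Q$ for all
$\gamma\in\Pi$.
\end{lemma}

\begin{proof}
Because $2n-2>n$, no nonzero inner derivation has degree $2n-2$.
Hence Equations~\eqref{eq:f1}, \eqref{eq:f2} and~\eqref{eq:relations} yield
\begin{equation}\label{eq:quadratic}
f_\gamma\cdot D_\gamma=0,
\qquad
f_\delta\cdot D_\gamma=f_\gamma\cdot D_\delta\quad\text{if $\gamma,\delta$ are not adjacent.}
\end{equation}
Also, $D_\gamma$ has weight $2\lambda-\gamma$, and is killed by every $e_\nu$ with $\nu\in\Pi$,
because $D^2=0$.

The $\n$-module $\End(L)$ is the direct sum of the products $M\otimes M'$ of an $\n$-summand of
$L$ and one of $L^*$.
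Because $D_\gamma$ has degree $2n-1$, it can have a nonzero component in $M\otimes M'$ only if the
top vectors $x\in M$ and $g\in M'$ both have degree $n$.
Fix such a pair, and let $\xi$ and $\eta$ be the weights of $x$ and $g$.
The component of $D_\gamma$ is a linear combination of $f_\nu x\otimes g$ and $x\otimes f_\nu g$,
where
\[
\nu=\gamma+\varepsilon,\qquad\varepsilon=\xi+\eta-2\lambda,
\]
and is zero if $\nu\notin\Pi$.
Since it is killed by $e_\nu$, it has the form $c_\gamma f_\nu\cdot(x\otimes g)$, where we may and do
take the scalar $c_\gamma$ to be zero unless $\nu\in O(\xi)\cap O(\eta)$.

We claim that all $c_\gamma$ vanish if $\varepsilon\neq0$.
Suppose that $c_\gamma\neq0$ and $\nu\neq\gamma$.
Note that $\gamma\in O(\lambda)$, because $D_\gamma\neq0$.
For $\delta\in\Pi\setminus\{\gamma\}$ we have $\delta+\varepsilon=\delta+\nu-\gamma\notin\Pi$, and so
$c_\delta=0$.
Equation~\eqref{eq:quadratic} now shows that $f_\delta f_\nu\cdot(x\otimes g)=0$, and hence
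$f_\delta f_\nu x=0$ and $f_\delta f_\nu g=0$, for every $\delta\in\Pi$ which is not adjacent to
$\gamma$, including $\gamma$ itself.
According to Lemma~\ref{lemma:top},
\begin{equation}\label{eq:neighbours}
\parbox{0.8\textwidth}{every $\delta\neq\nu$ which is adjacent to $\nu$, or belongs to
$O(\xi)\cup O(\eta)$, is adjacent to $\gamma$.}
\end{equation}
In particular, $\gamma$ is not adjacent to $\nu$ and does not belong to $O(\xi)\cup O(\eta)$.
Because $\Pi$ is a forest with no isolated vertices, $\nu$ has exactly one neighbour $\beta$, which
is also a neighbour of $\gamma$.
Furthermore, $O(\xi)$ and $O(\eta)$ lie in the connected component $\Gamma$ of $\Pi$ which contains
$\gamma$.
So does $O(\lambda)$, which is conjugate to them and contains $\gamma$.

Suppose that $\gamma$ has a neighbour $\delta\neq\beta$.
Then $(\xi+\eta)(h_\delta)=(\nu-\gamma)(h_\delta)=1$, and so $O(\xi)$, $O(\eta)$ and $O(\lambda)$ are three
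distinct subsets of $\Gamma$ which are conjugate under its automorphisms.
This forces $\Gamma$ to have type $D_4$.
But then $\gamma$ is its central vertex and is adjacent to $\nu$, which is false.
Therefore $\beta$ is the only neighbour of $\gamma$, as well as of $\nu$.
It follows that each element of $\Pi$, and hence of the root lattice, takes the same value on
$h_\gamma$ and $h_\nu$.
This contradicts $\xi(h_\nu)=1$ and $\xi(h_\gamma)=0$, and our claim is proved.

Thus we need only consider the pairs $x,g$ with $\xi+\eta=2\lambda$, for which $O(\xi)=O(\eta)$.
Summing over these pairs we have
\[
D_\gamma=f_\gamma\cdot Q_\gamma,
\quad\text{where}\quad
Q_\gamma=\sum_{x,g}c_\gamma(x,g)\,x\otimes g.
\]
If $\gamma\notin O(\xi)$, then $f_\gamma\cdot(x\otimes g)=0$, and the value of $c_\gamma(x,g)$ is
immaterial.
To complete the proof it suffices to show that $c_\gamma(x,g)=c_\delta(x,g)$ for distinct
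$\gamma,\delta\in O(\xi)$, because we can then take this common value as the coefficient of
$x\otimes g$ in $Q$.

If $\gamma$ and $\delta$ are not adjacent, then $f_\delta f_\gamma\cdot(Q_\gamma+Q_\delta)=0$ by
Equation~\eqref{eq:quadratic}, and the conclusion follows because $f_\delta f_\gamma x\neq0$.
Suppose that they are adjacent, which our hypothesis excludes in type $G_2$.
Set $P=Q_\gamma+Q_\delta$.
Equations~\eqref{eq:f3} and~\eqref{eq:relations} show that
$(f_\gamma f_\delta)^2\cdot P=\ad s$ for some $s\in L$.
Because $P$ has weight $2\lambda$ and is killed by $\n^+$ we have
\[
e_\gamma(f_\gamma f_\delta)^2\cdot P
=h_\gamma f_\delta f_\gamma f_\delta\cdot P+f_\gamma f_\delta h_\gamma f_\delta\cdot P
=0+f_\gamma f_\delta^2\cdot P=0.
\]
By symmetry $e_\delta$ also kills $s$, and so do the other generators of $\n^+$, which commute with
$f_\gamma$ and $f_\delta$.
Hence $s\in S$.
However, $s$ has weight $2(\lambda-\gamma-\delta)$, which vanishes on every $h_\nu$, and no top vector
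has such a weight.
Therefore $s=0$, and the conclusion follows because $(f_\gamma f_\delta)^2x\neq0$ by
Lemma~\ref{lemma:top}.
\end{proof}

The cases left out of Lemma~\ref{lemma:Q} can be handled by cohomological means.
We use the projectivity of the Steinberg module over $u(\h)$, see~\cite[II.10.2]{Jan}, and
the following theorem of Andersen~\cite{And}, see also~\cite[II.12.9]{Jan}.
If a simply connected simple group does not have type $C_m$ (for any $m\ge1$) in characteristic two,
then the irreducible restricted modules for its Lie algebra have no nonsplit restricted
self-extensions.

\begin{lemma}\label{lemma:invariant}
There is $Q\in\End(L)$ of weight $2\lambda$ such that $\n^-$ kills $\Phi_Q$.
\end{lemma}

\begin{proof}
If $n\ge3$ and $H$ does not have type $G_2$, then this follows from Lemma~\ref{lemma:Q} and
Equation~\eqref{eq:derivative}, because the $f_\gamma$ with $\gamma\in\Pi$ generate $\n^-$.

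For the other cases we note that, for $z,z'\in\h$,
\begin{equation}\label{eq:cocycle}
\begin{aligned}
z\cdot D_{z'}+z'\cdot D_z+D_{[z,z']}&=\ad[zv,z'v],\\
z\cdot D_z+D_{z^{[2]}}&=(\ad(zv))^2.
\end{aligned}
\end{equation}
Thus $z\mapsto D_z$ induces a restricted $1$-cocycle with values in $\End(L)/\ad L$.
If this is a coboundary, then $D_z+z\cdot Q\in\ad L$ for some $Q$ and all $z\in\h$.
We may replace $Q$ with its component of weight $2\lambda$, and then
Equation~\eqref{eq:derivative} gives the conclusion.
This applies when $H$ is simple and $V(\lambda)$ is its Steinberg module, because $\End(L)$,
$\ad L$ and their quotient are then projective, and hence injective, over $u(\h)$.
According to Lemma~\ref{lemma:n} that covers the case $n=2$.

It remains to consider type $G_2$.
Let $\alpha$ and $\beta$ be the short and long simple roots of a factor.
Its fundamental weights $\omega_1=2\alpha+\beta$ and $\omega_2=3\alpha+2\beta$ have degrees $3$ and $5$,
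and the latter is the highest root.

Suppose first that $n>10$.
The right-hand sides of Equation~\eqref{eq:cocycle} are inner derivations whose components have
degree at least $2n-10>n$, and so they vanish.
Hence $z\mapsto D_z$ represents a class in $\Ext^1_{u(\h)}(L,L)$.
Any two $\n$-summands of $L$ have the form $\bigotimes_jM_j$ and $\bigotimes_jM'_j$, with one
irreducible module for each simple factor of $H$, where the two lists of highest weights are
permutations of each other.
By the K\"unneth formula a nonsplit extension between them requires an index $j$ such that
$M_i\cong M'_i$ for all $i\neq j$, and $\Ext^1(M_j,M'_j)\neq0$.
The former condition forces $M_j\cong M'_j$, and then the latter contradicts Andersen's theorem.
Therefore our cocycle is a coboundary.

Now suppose that $n\le10$ and that $\lambda$ is not orthogonal to the short simple root of some
factor.
The weights of $V(\omega_1)$ are the six short roots, and so by the tensor product theorem zero is
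not a weight of $V(a\omega_1)$ for $a=1,2,3$.
By Lemma~\ref{lemma:weights} the component of $\lambda$ on that factor must be $\omega_1+\omega_2$,
of degree $8$, and the other components must vanish.
Hence $H$ is simple and $V(\lambda)$ is its Steinberg module, a case which we have already covered.

Finally, suppose that $\lambda$ is orthogonal to all the short simple roots, and take $Q$ as in
Lemma~\ref{lemma:Q}.
All the highest weights of $L$ and $L^*$ have the same property.
Hence, for each factor, the subgroup $SL_2$ attached to $\alpha$ fixes $L_n$ and $(L^*)_n$
pointwise, and so it fixes $v$, $Q$ and $\Phi_Q$.
The annihilator of $\Phi_Q$ in $\h$ is a subalgebra which is stable under that subgroup and contains
$f_\alpha$ and $f_\beta$.
It therefore contains $f_{\alpha+\beta}=[f_\alpha,f_\beta]$, the images $f_{3\alpha+\beta}$ and
$f_{2\alpha+\beta}$ of $f_\beta$ and $f_{\alpha+\beta}$ under the reflection in $\alpha$, and
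$f_{3\alpha+2\beta}=[f_\beta,f_{3\alpha+\beta}]$.
Thus it contains $\n^-$.
\end{proof}

\begin{prop}\label{prop:square}
The derivation $D=\ad v$ has a divided square of degree $2n$.
\end{prop}

\begin{proof}
Take $Q$ as in Lemma~\ref{lemma:invariant}.
It has degree $2n$, and so belongs to $L_n\otimes(L^*)_n\subseteq S\otimes S'$.
We check that all four terms of
\[
\Phi_Q(s,b)=[[v,s],[v,b]]+Q[s,b]+[Qs,b]+[s,Qb]
\]
vanish for $s\in S$ and $b\in L$.
The first and the last do because $[S,S]=0$, and the second does by the other assertion of
Proposition~\ref{prop:abelian}.
As to the third, each top vector $x$ has $f_\gamma x\neq0$ for some $\gamma\in\Pi$, and so has degree
greater than $-n$, whence $QS=0$.

The subspace $\{a\in L:\Phi_Q(a,L)=0\}$ thus contains $S$.
It is stable under $\n^-$ because $\n^-$ kills $\Phi_Q$.
Since $L=u(\n^-)S$ we conclude that $\Phi_Q=0$, which is Equation~\eqref{eq:square}.
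\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

We return to arbitrary characteristic $p>0$ and put the two cases together.

\begin{theorem}\label{thm:general}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of positive
characteristic, and let $H_0\neq1$ be a closed connected semisimple subgroup of $\Aut L$.
Suppose that $L$ is a direct sum of irreducible $H_0$-modules, any two of which are conjugate under
an automorphism of $H_0$.
Then $L$ is classical.
\end{theorem}

\begin{proof}
For $p$ odd this is Proposition~\ref{prop:odd}.
For $p=2$, Proposition~\ref{prop:square} and Lemma~\ref{lemma:exp} show that
$\ad v\in\Lie(\Aut L)$ for every highest weight vector $v$.
These vectors generate $L$ as an $H$-module, and so $\ad L\subseteq\Lie(\Aut L)$.
Now Lemma~\ref{lemma:recognition} applies.
\end{proof}

\begin{theorem}\label{thm:main}
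The following conditions on a finite-dimensional simple Lie algebra $L$ over an algebraically
closed field of positive characteristic are equivalent:
\begin{enumerate}
\item $L$ is classical;
\item the identity component of $\Aut L$ acts irreducibly on $L$;
\item $\Aut L$ is infinite and acts irreducibly on $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $L=\Lie(G)/Z$, then every $G$-submodule of $L$ is an ideal, and so the first condition implies
the second.
The second implies the third because $\dim L>1$.

Assume the third condition, and let $H_0\neq1$ be the identity component of $\Aut L$.
By Clifford's theorem $L$ is a direct sum of irreducible $H_0$-modules which are conjugate under
$\Aut L$.
In particular, $H_0$ is reductive.
The subspace fixed by its central torus is nonzero, as otherwise $L$ would be nilpotent by the
Engel--Jacobson theorem.
That subspace is invariant under $\Aut L$, and hence equals $L$.
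Thus $H_0$ is semisimple, and $L$ is classical by Theorem~\ref{thm:general}.
\end{proof}

Simplicity need not be assumed in advance, and so we obtain a description of all the invariant Lie
brackets on the irreducible modules for algebraic groups.

\begin{cor}
Let $L$ be a nonabelian finite-dimensional Lie algebra over $\F$, and let $A$ be an infinite subgroup
of $\Aut L$ which acts irreducibly.
Then $L$ is a direct sum of isomorphic classical simple Lie algebras.
If $A$ is connected in the Zariski topology, then $L$ is simple.
\end{cor}

\begin{proof}
The derived algebra, the solvable radical, and the sum of the minimal ideals of $L$ are invariant
under $A$.
Hence $L$ is perfect, has no nonzero solvable ideal, and is the direct sum of its minimal ideals.
These are simple and are permuted transitively by $A$, and so there is only one if $A$ is connected.
The stabilizer in $A$ of a minimal ideal $I$ acts irreducibly on $I$, and $\Aut I$ is infinite because
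$A$ is.
Therefore $I$ is classical by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Our argument gives no information on a simple Lie algebra whose automorphism group is finite.
The conjecture of Premet and Strade~\cite{PS} asserts that no such algebra exists.
By Theorem~\ref{thm:main} it would imply that, in every positive characteristic, the classical
algebras are the only simple Lie algebras in which no proper nonzero subspace is invariant under
all automorphisms.
\end{rem}

\end{document}
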